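# Secondary obstructions to embedding real projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the Euclidean embedding dimension for an infinite series of real projective spaces. *For $n=2^r+5\ge13$ the embedding dimension of $\mathbb RP^n$ is $2n-3$* in the smooth, piecewise-linear and topological categories. Hence $\mathbb RP^{13}$ and $\mathbb RP^{14}$ have embedding dimension 23, and so does $\mathbb RP^{15}$ in the last two categories.

We also prove that *$\mathbb RP^6$ has no topological embedding in $\mathbb R^9$*, although its Haefliger–Wu obstruction is known to vanish. Hence the topological embedding dimension of $\mathbb RP^6$ and $\mathbb RP^7$ is 10. This answers a question of Domínguez, González and Landweber.

The proofs use secondary invariants for the existence problem that resemble A. Skopenkov's $\beta$-invariant for the isotopy problem.

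## 1. Main results

**Motivation.**

What is the least $m$ such that $\mathbb RP^n$ embeds in $\mathbb R^m$? This question goes back to Hopf and appears as Chern's problem in Hirzebruch's list of 1954. For surveys see [Ko13, §4; Go09; DGL11].

There are many estimates but few exact values. In the metastable range $2m\ge3n+3$ the question reduces to the Haefliger–Wu obstruction, which is hard to calculate. Below this range there can be further obstructions. González [Go09] proposed to study both difficulties and singled out, among others, the open cases $n=6,7,13,14,15$.

**Informal description of main results.**

Main Theorem 1.3 gives the answer for $n=2^r+5\ge13$ and for $n=14$, and the topological answer for $n=15$. Main Theorem 1.4 gives the topological answer for $n=6,7$.

Looking for a secondary obstruction below the metastable range is suggested by the $\beta$-invariant of [Sk06, §2]. There the self-intersection cycle of a map is null-homologous. One caps it by a chain, extracts an intersection number, and proves that the number does not depend on the cap. The number is related to the stable Hopf invariant by an analogue of a formula of Koschorke [Ko88].

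Our two constructions resemble this scheme, though we use no theorem of [Sk06].

For Main Theorem 1.3 we cap the 3-manifold formed by pairs of *perpendicular* lines having the same image. We obtain a residue modulo 2 which extends the Hopf invariant of framed 3-manifolds. The main step shows that this residue equals a similar one obstructing *immersions* in a space of dimension one less.

For Main Theorem 1.4 the double points give no obstruction. So we cap two products in the cohomology of the complement. The main step shows that a certain combination of the resulting classes depends neither on the caps nor on the boundary of the complement.

**Plan of the paper and notation.**

In §2 we define the invariants, state their properties and deduce the main results. The properties are proved in §§3–7. These sections use one another only through statements given in §2.

Let CAT be DIFF, PL or TOP. Denote by $e_{CAT}(n)$ the least $m$ for which $\mathbb RP^n$ has a CAT embedding in $\mathbb R^m$. A formula without the subscript holds in all three categories.

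Let $h(n)$ be the least $m$ for which there is a map
$$\{(x,y)\in\mathbb RP^n\times\mathbb RP^n\mid x\ne y\}\to S^{m-1}$$
changing sign when $x$ and $y$ are exchanged. Thus $h(n)\le m$ means that the Haefliger–Wu obstruction to embeddability in $\mathbb R^m$ vanishes. We have
$$h(n)\le e_{TOP}(n)\le e_{PL}(n)\le e_{DIFF}(n).$$
The number $h(n)$ is also the symmetric topological complexity of $\mathbb RP^n$ [GL09].

**Embedding dimensions.**

We first recall the closest known results.

**The Haefliger Theorem 1.1** [Ha63]. *If $h(n)\le m$ and $2m\ge3n+3$, then $e_{DIFF}(n)\le m$.*

**Theorem 1.2** (see [Go09, Table 1; DGL11, §3] for the sources).

*(a) We have $e(2^r)=2^{r+1}$ and $e(2^r+1)=2^{r+1}+1$ for $r\ge1$, and $e(2^r+2)=2^{r+1}+1$ for $r\ge3$.*

*(b) We have $h(13)\ge22$, $e_{DIFF}(14)\le23$ and $e_{DIFF}(15)\in\{23,24\}$.*

*(c) We have $h(6)=9$.*

*(d) (Rees [Re71]) We have $e_{PL}(7)\le10$ and $e_{PL}(15)\le23$.*

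**Main Theorem 1.3.** *(a) If $n=2^r+5$ and $r\ge3$, then*
$$h(n)=e(n)=2n-3.$$

*(b) We have $e(13)=e(14)=e_{TOP}(15)=e_{PL}(15)=23$ and $h(14)=h(15)=23$.*

**Remarks.** (a) Part (b) follows from part (a) for $r=3$ and Theorem 1.2.b,d.

(b) The new part is the lower bound. As far as I know, it was not known for any $r$. The case $r=3$ is listed as open in [Go09].

(c) The upper bound in (a) goes back to Mahowald [Ma64]. The non-immersibility of these spaces in $\mathbb R^{2n-5}$ goes back to Adem, Gitler and Mahowald [AG64, AGM65]. For completeness we include short proofs of the versions of these two results that we need.

**A counterexample to the completeness of the Haefliger–Wu obstruction.**

Domínguez, González and Landweber [DGL11, §3] suggested that $e_{TOP}(n)=h(n)$ might hold for every $n$. They asked whether $\mathbb RP^6$ embeds topologically in $\mathbb R^9$.

**Main Theorem 1.4.** *(a) No compact subpolyhedron of $S^9$ is homotopy equivalent to $\mathbb RP^6$.*

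*(b) We have $e_{TOP}(6)=e_{PL}(6)=e_{TOP}(7)=e_{PL}(7)=10$. In particular, $e_{TOP}(6)>h(6)$.*

**Remarks.** (a) The previous lower bound was 9, even for smooth embeddings. Together with the values collected in [Go09, DGL11], part (b) determines $e_{TOP}(n)$ for all $n\le10$.

(b) Obstructing embeddings by cohomology operations in the complement is the method of Massey, Mahowald and Levine [Ma59, Ma62, Le63]. Our new ingredient is the Independence Theorem 2.8. It allows us to avoid classifying the possible normal spherical fibrations.

## 2. Main ideas

**Notation and conventions.**

Coefficients are $\mathbb Z_2$ unless shown. Let $\mathcal A$ be the Steenrod algebra and $\chi$ its conjugation. A line bundle and its first Stiefel–Whitney class are denoted by the same letter. For a bundle $\xi$, the notation $k\xi$ means the $k$-fold Whitney sum.

For a virtual bundle $\nu$ over $X$, let $X^\nu$ be the Thom spectrum and $U=U_\nu$ the Thom class. For a rank $k$ bundle $\xi$, the zero section $X^\nu\to X^{\nu+\xi}$ induces the map $xU_{\nu+\xi}\mapsto x\,w_k(\xi)U_\nu$.

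The *cohomotopy Euler class* of $\xi$ is the composition
$$\gamma(\xi):X^{-\xi}\to X_+\to S^0.$$
It is zero if $\xi$ has a nowhere zero section. The converse holds if $X$ is a finite complex and $\dim X\le2k-3$ [Cr80]. The use of this class for our problem was proposed in [Go09], following [St89].

**Pairs of perpendicular lines.**

In everything concerning Main Theorem 1.3 we put
$$q=2^r\ge8,\qquad n=q+5,\qquad m=2n-4=2q+6.$$
Let $G$ be the Grassmannian of 2-planes in $\mathbb R^{n+1}$ and $\rho$ its tautological bundle. Put $\lambda=\det\rho$ and $d=w_2(\rho)$.

Let $Z$ be the space of unordered pairs of perpendicular lines in $\mathbb R^{n+1}$. Taking the span gives a circle bundle $p:Z\to G$. We often omit $p^*$. We have $\dim G=2n-2$ and $\dim Z=2n-1$.

Let $\sigma$ be the line bundle over $Z$ associated to the double cover by ordered pairs. Put $\varepsilon=\lambda\otimes\sigma$. The following facts are essentially known, cf. [Ha68].

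**Lemma 2.1.** *(a) We have $h(n)\le k$ if and only if $k\sigma$ has a nowhere zero section over $Z$.*

*(b) We have $\sigma^2=\lambda\sigma$, that is, $\varepsilon\sigma=0$. The ring $H^*(Z)$ is free over $H^*(G)$ on $1,\sigma$, and $\langle\sigma x,[Z]\rangle=\langle x,[G]\rangle$ for $x\in H^*(G)$.*

*(c) We have $\lambda^{2q-1}=0$ and $\sigma^{2q}=0$.*

*Proof.* (a) Open the angle between two distinct lines symmetrically until it is a right angle. This is an equivariant deformation retraction onto the space of ordered perpendicular pairs.

(b) Write $\rho\otimes\rho=1\oplus\lambda\oplus\rho_2$, where $\rho_2$ consists of the traceless symmetric operators. By the splitting principle $w(\rho\otimes\rho)=(1+\lambda)^2$, so $w(\rho_2)=1+\lambda$. Passing to eigenlines identifies the projectivization of $\rho_2$ with $Z$, and its tautological line bundle with $\sigma$. Now apply the projective bundle theorem.

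(c) Let $t_1,t_2$ be the formal roots of $\rho$. Then
$$w_{2q-1}(\rho^\perp)=\frac{t_1^{2q}+t_2^{2q}}{t_1+t_2}=\lambda^{2q-1}.$$
This class vanishes because $\rho^\perp$ has rank $q+4<2q-1$. By (b), $\sigma^{2q}=\sigma\lambda^{2q-1}=0$. ∎

**The $\beta$-invariant of a vector bundle.**

*Definition of a cap.* Let $\xi$ be a rank $k$ bundle over a finite complex $X$, with $w_k(\xi)=0$. Then $\gamma(\xi)$ is zero in cohomology. So for its mapping cone $C_\xi$ there is an exact sequence
$$0\to H^{*-1}(X^{-\xi})\to H^*(C_\xi)\to H^*(S^0)\to0.$$
A *cap* for $\xi$ is a class $g\in H^0(C_\xi)$ mapping to 1. For $\theta\in\mathcal A$ of positive degree, define $\kappa(\theta)\in H^{k+\deg\theta-1}(X)$ by
$$\theta g=\kappa(\theta)U_{-\xi}.$$
These are secondary characteristic classes in the spirit of [PS62]. The following properties are immediate from the definition.

(C1) The other caps are $g+\alpha U_{-\xi}$, where $\alpha\in H^{k-1}(X)$. Such a change adds $\theta(\alpha U_{-\xi})$ to $\kappa(\theta)U_{-\xi}$.

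(C2) Caps and the classes $\kappa(\theta)$ pull back under bundle maps.

(C3) For a rank $l$ bundle $\eta$, a cap for $\xi$ induces a cap for $\xi\oplus\eta$ whose classes are $w_l(\eta)\kappa(\theta)$.

*Definition of $\beta$.* Suppose also that $X$ is a closed smooth manifold, and put $\nu=\xi-TX$. A *relation* $R$ is an equality
$$\sum_i\theta_i(x_iU_\nu)=0\in H^1(X^\nu),\qquad x_i\in H^*(X),\quad\deg\theta_i>0.$$
Define
$$\beta_R(\xi):=\sum_i\langle x_i\,\kappa(\chi\theta_i),[X]\rangle\in\mathbb Z_2.$$

**$\beta$-invariant Theorem 2.2.**

*(independence) The residue $\beta_R(\xi)$ does not depend on the cap.*

*(obstruction) If $\xi$ has a nowhere zero section, then $\beta_R(\xi)=0$.*

*(completeness) Suppose that*

- *$\dim X\le2k-3$ and $\pi_0(X^\nu)$ is a finite 2-group;*
- *$\operatorname{Ext}^{s,s}_{\mathcal A}(H^*(X^\nu),\mathbb Z_2)=0$ for $s\ge2$;*
- *$R$ is the only relation of degree 1 in a minimal presentation of the $\mathcal A$-module $H^*(X^\nu)$.*

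*If $\beta_R(\xi)=0$, then $\xi$ has a nowhere zero section.*

By Lemma 2.1.c, the bundles $(m-1)\lambda$ over $G$ and $m\sigma$ over $Z$ have caps. For both of them $U_\nu$ has degree $-3$.

**Relation Lemma 2.3.** *There are relations*
$$Sq^4U+Sq^2(dU)+Sq^1(\lambda dU)=0\quad\text{for }\nu=(m-1)\lambda-TG,$$
$$Sq^4U+Sq^2(dU)+Sq^1(\sigma dU)=0\quad\text{for }\nu=m\sigma-TZ.$$

Denote the corresponding invariants by $\beta_G$ and $\beta_Z$.

**Remark.** Here is the geometric meaning of $\beta_Z$, which is not used below. A generic map $f:\mathbb RP^n\to\mathbb R^m$ gives the section $f(x)-f(y)$ of $m\sigma$. Its zero set is the closed 3-manifold of perpendicular double points. A cap corresponds to a chain modulo 2 bounded by this manifold. The term $Sq^4U$ makes $\beta_Z$ an extension of the Hopf invariant $\pi_3^S\to\mathbb Z_2$.

**Properties of the invariants $\beta_G$ and $\beta_Z$.**

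**Completeness Theorem 2.4.** *(a) If $\beta_G=0$, then $(m-1)\lambda$ has a nowhere zero section over $G$.*

*(b) The bundle $(m+1)\sigma$ has a nowhere zero section over $Z$.*

**Non-triviality Lemma 2.5.** *The bundle $(m-1)\lambda$ has no nowhere zero section over $G$.*

**Comparison Theorem 2.6.** *We have $\beta_Z=\beta_G$.*

Theorem 2.4.b and Lemma 2.5 are the two known results mentioned in Remark (c) after Main Theorem 1.3. The Comparison Theorem is the main new step.

*Proof of the Main Theorem 1.3.* By Theorem 2.4.a and Lemma 2.5 we have $\beta_G=1$. So $\beta_Z=1$ by the Comparison Theorem. Hence $m\sigma$ has no nowhere zero section, and $h(n)\ge m+1=2n-3$ by Lemma 2.1.a.

By Theorem 2.4.b we have $h(n)\le2n-3$. Since $2(2n-3)\ge3n+3$, the Haefliger Theorem 1.1 gives $e_{DIFF}(n)\le2n-3$. ∎

**An invariant for the complement.**

Let $K=K(\mathbb Z_2,2)$, with fundamental class $\iota$. Put $\iota'=Sq^1\iota$ and $\iota''=Sq^2Sq^1\iota$. Through degree 8 the ring $H^*(K)$ is polynomial on $\iota,\iota',\iota''$.

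Let $X$ be a CW complex and $y\in H^2(X)$ a class such that
$$y^2=0\quad\text{and}\quad y\,Sq^1y=0.$$
Using the mapping cylinder, regard the classifying map $X\to K$ as an inclusion.

The groups $H^4(K)$, $H^6(K)$ and $H^8(K)$ restrict to zero on $X$. Indeed, they are spanned by $\iota^2$, $\iota^3$, $\iota'^2$, $\iota^4$, $\iota\iota'^2$, $\iota'\iota''$, and
$$\iota'^2=Sq^2(\iota^2),\qquad\iota\iota''=Sq^2(\iota\iota')+\iota^2\iota',\qquad\iota'\iota''=Sq^1(\iota\iota'')+\iota\iota'^2.$$
So the coboundary $\delta:H^i(X)\to H^{i+1}(K,X)$ is injective for $i=4,6,8$.

*Definition of the classes $a$, $c$ and $\psi$.* A *cap* for $(X,y)$ is a pair $u\in H^4(K,X)$, $v\in H^5(K,X)$ mapping to $\iota^2$ and $\iota\iota'$. Define $a\in H^4(X)$, $c\in H^6(X)$ and $\psi\in H^8(X)$ by
$$\delta a=Sq^1u,\qquad\delta c=Sq^3u,\qquad\delta\psi=Sq^4v+\iota''u+\iota'Sq^2u.$$
The right-hand sides map to zero in $H^*(K)$. For the last one this follows from $Sq^4(\iota\iota')=\iota^2\iota''+\iota'^3$. So the three classes exist and are determined by the cap. They are natural under pullback of caps.

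Let $j$ be the map on cohomology induced by $\mathbb Z_2\subset\mathbb Z_4$. Let $\mathcal P:H^{2i}(X)\to H^{4i}(X;\mathbb Z_4)$ be the Pontryagin square. We use its following standard properties [Th57, Br61].

- The reduction of $\mathcal P(x)$ modulo 2 is $x^2$.
- For $\deg x=2$, the Bockstein of $0\to\mathbb Z_2\to\mathbb Z_8\to\mathbb Z_4\to0$ takes $\mathcal P(x)$ to $xSq^1x+Sq^2Sq^1x$.
- If $\deg x=\deg x'=2$ and $Sq^1x=0$, then $\mathcal P(xx')=\mathcal P(x)\mathcal P(x')$.

Fix a stable secondary operation $\Phi$ associated to the relation $Sq^3Sq^2=0$. For $x\in H^i$ with $Sq^2x=0$, the value $\Phi(x)$ is a coset of $Sq^3H^{i+1}$ in $H^{i+4}$.

**Secondary Classes Lemma 2.7.** *The following hold for every cap.*

*(a) We have $\mathcal P(y)=j(a)$ and $Sq^1a=Sq^2Sq^1y$.*

*(b) We have $c\in\Phi(y)$.*

*(c) If $X=\Sigma\mathbb RP^\infty$ and $y\ne0$, then $\psi=0$.*

Call $X$ a *model space* if classes $t\in H^1(X)$ and $y\in H^2(X)$ are given such that
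$$H^*(X)=\mathbb Z_2[t,y]/(t^7,y^2)\quad\text{and}\quad Sq^1y=ty.$$
For a model space $Sq^2Sq^1y=t^3y$ and $Sq^1H^7(X)=0$. Identify $H^8(X)$ with $\mathbb Z_2$ by the generator $t^6y$. Define
$$\beta'(X):=\psi+t^2c+yc+t^2ya\in\mathbb Z_2.$$

**Independence Theorem 2.8.** *The residue $\beta'(X)$ is the same for all model spaces $X$ and all caps.*

**Proof of the Main Theorem 1.4.**

*Deduction of (b) from (a).* A topological embedding of a closed PL manifold in Euclidean space, in codimension at least 3, can be approximated by PL embeddings [Mi72]. So (a) gives $e_{TOP}(6)\ge10$. Now apply Theorem 1.2.d.

*Proof of (a).* Suppose that such a subpolyhedron exists. Let $N\simeq\mathbb RP^6$ be its regular neighborhood. Put $E=\partial N$ and $C=S^9-\operatorname{Int}N$. Let $t$ generate $H^1(N)$.

*Step 1: $E$ is a model space.* By Poincaré duality, $H^*(N,E)$ is free over $H^*(N)$ on a class $U$ of degree 3.

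The space $N/E$ is Spanier–Whitehead dual to $N_+$ in $S^9$. Let $L$ be the tautological line bundle over $\mathbb RP^6$. Since $8L$ is trivial, the stable normal bundle of $\mathbb RP^6$ is $L$. So by Atiyah duality [At61], $N/E$ is stably equivalent to the Thom space $\Sigma^2\mathbb RP^7$ of $L\oplus2$. In particular,
$$Sq^1U=tU,\qquad Sq^2U=0,\qquad Sq^3H^4(N,E)=0.$$

By Alexander duality $H^8(C)=H^8(C;\mathbb Z_4)=0$. For $1\le i\le7$ the composition
$$H^i(C)\to H^i(E)\xrightarrow{\ \delta\ }H^{i+1}(N,E)=H^{i+1}(S^9,C)$$
is an isomorphism. Take $y\in H^2(C)$ mapping to $U$. Then $y^2=0$ because $Sq^2U=0$. Since $\delta(t^iy)=t^iU$, the module $H^*(E)$ is free over $H^*(N)$ on $1,y$.

On $E$ we have $Sq^1y=ty+\mu t^3$ for some $\mu\in\mathbb Z_2$. Then
$$\mu t^6=(Sq^1y)^2=Sq^2(y^2)=0,$$
so $\mu=0$ and $E$ is a model space. Moreover, $ySq^1y=0$ on $E$, and hence on $C$.

Take a cap for $(C,y)$ and restrict it to $E$. Since $H^8(C)=0$, we have $\psi=yc=0$. So
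$$\beta'(E)=t^2c+t^2ya.\tag{1}$$

*Step 2: comparison with a sphere bundle.* Let $N_0$ and $E_0$ be the disc and sphere bundles of $L\oplus2$ over $\mathbb RP^6$. Then $E_0$ is the fiberwise one-point compactification of $L\oplus1$. Collapsing the section at infinity gives a map
$$E_0\to\Sigma\mathbb RP^7\subset\Sigma\mathbb RP^\infty.$$
The pullback $y_0$ of the generator of $H^2$ is non-zero on each fiber, and it makes $E_0$ a model space.

Pull back a cap from $\Sigma\mathbb RP^\infty$, and denote the resulting classes by $a_0,c_0,\psi_0$. We have $\psi_0=0$ by Lemma 2.7.c. We also have $y_0c_0=y_0a_0=0$, because products vanish in a suspension. So
$$\beta'(E_0)=t^2c_0.\tag{2}$$

By Lemma 2.7.b and the stability of $\Phi$, the coboundary of $c$ in $H^7(N,E)$ equals $\Phi(U)$, which has zero indeterminacy. The same holds for $c_0$ and $(N_0,E_0)$. The spaces $N/E$ and $N_0/E_0$ are stably equivalent. Hence the coefficient of $t^4y$ in $c$ equals the coefficient of $t^4y_0$ in $c_0$. Thus $t^2c=t^2c_0$ in $\mathbb Z_2$.

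Now (1), (2) and the Independence Theorem give $t^2ya=0$ on $E$.

*Step 3: the contradiction.* The group $H^4(E)$ has basis $t^2y,t^4$. Since $t^2ya=0$, the coefficient of $t^4$ in $a$ is zero. By Lemma 2.7.a we have $Sq^1a=t^3y\ne0$. So $a=t^2y$ on $E$. Therefore on $E$
$$\mathcal P(a)=\mathcal P(t^2)\mathcal P(y)=\mathcal P(t^2)\,j(a)=j(t^4a)=j(t^6y).$$
This class is non-zero because $Sq^1H^7(E)=0$. But it is the restriction of a class from $H^8(C;\mathbb Z_4)=0$, a contradiction. ∎

## 3. Proof of the $\beta$-invariant Theorem 2.2 and of Lemmas 2.3, 2.5

*Proof of the independence and the obstruction.* The spectra $X^\nu$ and $X^{-\xi}$ are dual [At61]. The pairing in cohomology is
$$\langle xU_\nu,x'U_{-\xi}\rangle=\langle xx',[X]\rangle,$$
and $\theta$ is adjoint to $\chi\theta$. By (C1), a change of the cap changes $\beta_R(\xi)$ by
$$\sum_i\langle x_iU_\nu,(\chi\theta_i)(\alpha U_{-\xi})\rangle=\Big\langle\sum_i\theta_i(x_iU_\nu),\ \alpha U_{-\xi}\Big\rangle=0.$$
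If $\xi$ has a nowhere zero section, then $C_\xi\simeq S^0\vee\Sigma X^{-\xi}$. So there is a cap for which all $\kappa(\theta)$ vanish. ∎

*Proof of the completeness.* Let $\gamma':S^0\to X^\nu$ be dual to $\gamma(\xi)$, and let $C'=X^\nu\cup e^1$ be its cone. The map $\gamma'$ is zero in cohomology. Its class in the group $\operatorname{Ext}^{1,1}$ of the Adams spectral sequence is the extension
$$0\to\Sigma\mathbb Z_2\to H^*(C')\to H^*(X^\nu)\to0.$$
Each $x_iU_\nu$ has degree at most 0, so it has a unique lift $\tilde x_i\in H^*(C')$. By the hypothesis on $R$, the extension splits if and only if the element $\sum\theta_i\tilde x_i\in\Sigma\mathbb Z_2$ is zero.

The spectrum $C'$ is dual to $\Sigma^{-1}C_\xi$, and pairing with $g$ is non-zero on $\Sigma\mathbb Z_2$. So this element equals
$$\sum_i\langle\theta_i\tilde x_i,g\rangle=\sum_i\langle\tilde x_i,(\chi\theta_i)g\rangle=\beta_R(\xi).$$
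Thus $\beta_R(\xi)=0$ implies that $\gamma'$ has Adams filtration at least 2. The hypotheses on $\operatorname{Ext}$ and $\pi_0$ then give $\gamma'=0$. Hence $\gamma(\xi)=0$, and the section exists. ∎

*Proof of the Relation Lemma 2.3.* We have $TG\oplus(\rho\otimes\rho)=(q+6)\rho$. The vertical tangent bundle of $p$ is $\lambda$. Since 8 divides $q$ and $\varepsilon\sigma=0$, through degree 4 we obtain
$$w((m-1)\lambda-TG)=(1+\lambda)^7(1+\lambda+d)^2=1+\lambda+d^2,\tag{3}$$
$$w(m\sigma-TZ)=(1+\sigma)^6(1+\lambda)(1+\lambda+d)^2=1+\lambda+\varepsilon^2+\varepsilon^3+d^2.\tag{4}$$
Recall that $Sq^1d=\lambda d$ and $Sq^2d=d^2$. By the Cartan formula, on $G$ we have
$$Sq^4U=d^2U,\qquad Sq^2(dU)=(d^2+\lambda^2d)U,\qquad Sq^1(\lambda dU)=\lambda^2dU.$$
On $Z$ we have
$$Sq^4U=d^2U,\qquad Sq^2(dU)=(d^2+\sigma^2d)U,\qquad Sq^1(\sigma dU)=\sigma^2dU.$$
In both cases the sum is zero. ∎

*Proof of the Non-triviality Lemma 2.5.* A nowhere zero section of $(m-1)\lambda$ gives a map $s$ from oriented 2-planes to $S^{m-2}$ which changes sign with the orientation. For unit vectors $x,x'\in\mathbb R^{n+1}$ consider
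$$\big(\langle x,x'\rangle,\ |x\wedge x'|\,s(x\wedge x')\big)\in\mathbb R^m,$$
where the second component is zero if $x'=\pm x$. This vector is non-zero, continuous and odd in each variable. So the bundle $\xi=m(L_1\otimes L_2)$ over $X=\mathbb RP^n\times\mathbb RP^n$ has a nowhere zero section. Here $L_1,L_2$ are the tautological line bundles. Put $t_i=w_1(L_i)$.

The bundle $\xi$ is the pullback of the complex bundle $(q+3)(H_1\otimes H_2)$ over $\mathbb CP^{q/2+2}\times\mathbb CP^{q/2+2}$, where $H_i$ are the tautological bundles. Put $h_i=c_1(H_i)$. The integral Euler class of this complex bundle is
$$(h_1+h_2)^{q+3}=\binom{q+3}{q/2+1}\big(h_1^{q/2+1}h_2^{q/2+2}+h_1^{q/2+2}h_2^{q/2+1}\big).$$
The coefficient is 2 modulo 4, because $(1+z)^q\equiv1+2z^{q/2}+z^q\pmod4$.

So the complex bundle has a cap. Since $Sq^1$ is the Bockstein, $\kappa(Sq^1)$ is half the Euler class, reduced modulo 2. For $\theta$ of even degree, $\kappa(\theta)$ has odd degree and so vanishes. Pulling back to $X$, we get
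$$\kappa(Sq^1)=t_1^{q+2}t_2^{q+4}+t_1^{q+4}t_2^{q+2},\qquad\kappa(\chi Sq^2)=\kappa(\chi Sq^4)=0.$$

Through degree 5 we have
$$w(\xi-TX)=(1+t_1+t_2)^6(1+t_1)^2(1+t_2)^2=1+t_1^2t_2^2.$$
The Thom class has degree $-4$, so we obtain the relation
$$R:\quad Sq^4(t_1U)+Sq^2(t_1^2t_2U)+Sq^1(t_1^3t_2U)=0.$$
Then $\beta_R(\xi)=\langle t_1^3t_2\,\kappa(Sq^1),[X]\rangle=1$. This contradicts the obstruction property. ∎

## 4. Proof of the Completeness Theorem 2.4

We check the hypotheses of the completeness in Theorem 2.2. The dimension inequality is clear in both cases.

The maps $G\to BO(2)$ and $Z\to BD_8$, where $D_8$ is the dihedral group of order 8, have $(n-2)$-connected fiber $V_{n+1,2}$. So in the degrees considered below $H^*(G)=\mathbb Z_2[\lambda,d]$. In this section we count degrees from the Thom class.

*Proof of (a).* Here $\pi_0(G^\nu)$ lies in degree 3.

After inverting 2, the homology of $BO(2)$ twisted by $w_1(\nu)=\lambda$ is the anti-invariant part of the homology of $\mathbb CP^\infty$. Below degree 6 this is a single group $\mathbb Z[\frac12]$ in degree 2. Since $\pi_1^S=\mathbb Z_2$, it follows that $\pi_0(G^\nu)$ is a finite 2-group.

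We now construct a minimal resolution of $H^*(G^\nu)$. Put
$$g_0=U,\qquad g_2=\lambda^2U,\qquad g_2'=dU,\qquad g_3=\lambda dU.$$
By (3) we have
$$Sq^1g_0=\lambda U,\qquad Sq^2g_0=Sq^1g_2'=0,\qquad Sq^2Sq^1g_0=Sq^1g_2=\lambda^3U,\qquad Sq^2g_2=\lambda^4U.$$
Together with the formulas in the proof of Lemma 2.3, this shows that the four elements generate the module through degree 4.

In degrees $0,1,2,3,4$ the free module on these generators has dimensions $1,1,3,5,5$. The module itself has dimensions $1,1,2,2,3$. So the minimal relations through degree 4 are
$$r_2=Sq^2g_0,\qquad r_3=Sq^2Sq^1g_0+Sq^1g_2,\qquad r_3'=Sq^1g_2',$$
$$r_4=Sq^4g_0+Sq^2g_2'+Sq^1g_3.$$
The only one in degree 4 is $r_4$, the relation defining $\beta_G$.

By the Adem relations, the relations among these through degree 4 are
$$b=Sq^2r_2+Sq^1r_3\qquad\text{and}\qquad b'=Sq^1r_3'.$$
In degree 5 the free module on $r_2,r_3,r_3',r_4$ has a basis of five elements. One of them is $Sq^3r_2=Sq^1b$. The other four are $Sq^2Sq^1r_2$, $Sq^2r_3$, $Sq^2r_3'$ and $Sq^1r_4$. Their images
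$$Sq^2Sq^3g_0,\qquad Sq^2Sq^1g_2,\qquad Sq^2Sq^1g_2',\qquad Sq^5g_0+Sq^3g_2'$$
are linearly independent. So the second stage of the resolution has no generator in degree 5.

Next, $Sq^1b\ne0$, and $Sq^2b$, $Sq^2b'$ are linearly independent. So through degree 6 the third stage has the single generator $Sq^1b'$, of degree 5. The left annihilator of $Sq^1$ in $\mathcal A$ is $\mathcal ASq^1$. Hence by induction, for $s\ge3$ the $s$-th stage has a single generator through degree $s+3$, and its degree is $s+2$.

Thus for $s\ge2$ the $s$-th stage has no generator in degree $s+3$. This is the required vanishing of $\operatorname{Ext}$. ∎

*Proof of (b).* Here $\nu=(m+1)\sigma-TZ$, and $\pi_0(Z^\nu)$ lies in degree 2. By (4), through degree 3 we have
$$w(\nu)=1+\varepsilon+(\varepsilon^2+\sigma^2)+\varepsilon^3.$$
The homology of $D_8$ twisted by $\varepsilon\ne0$ vanishes after inverting 2. So $\pi_0(Z^\nu)$ is a finite 2-group.

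In degrees $0,1,2,3$ the module $H^*(Z^\nu)$ has dimensions $1,2,3,4$. It is generated there by $U$, $\sigma U$, $dU$ and $\varepsilon dU$, because
$$Sq^1U=\varepsilon U,\qquad Sq^2U=(\varepsilon^2+\sigma^2)U,\qquad Sq^3U=\varepsilon^3U,$$
$$Sq^1(\sigma U)=\sigma^2U,\qquad Sq^2(\sigma U)=\sigma^3U,\qquad Sq^1(dU)=\sigma dU.$$
The only relation through degree 3 is
$$R:\quad Sq^2Sq^1U=Sq^2(\varepsilon U)=0.$$
Since $Sq^1Sq^2Sq^1\ne0$, the second stage of the resolution starts in degree at least 5. So for $s\ge2$ the $s$-th stage starts in degree at least $s+3$. This is the required vanishing of $\operatorname{Ext}$.

By (C3) there is a cap for which $\kappa(Sq^2)$ is divisible by $\sigma$. Since $\varepsilon\sigma=0$, we get $\beta_R((m+1)\sigma)=\langle\varepsilon\kappa(Sq^2),[Z]\rangle=0$. ∎

## 5. Proof of the Comparison Theorem 2.6

Let $\pi:S\to Z$ be the sphere bundle of $8\varepsilon$. Over $S$ the bundles $2q\sigma$ and $2q\lambda$ become isomorphic. The following lemma allows us to return from $S$ to $Z$ at the cost of multiplying by $\sigma^6$.

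**Retraction Lemma 5.1.** *There is an $\mathcal A$-linear map*
$$f:H^*(S^{-2q\sigma})\to H^*(Z^{-m\sigma})$$
*such that $f(\pi^*x\cdot U_{-2q\sigma})=\sigma^6x\,U_{-m\sigma}$ for each $x\in H^*(Z)$.*

*Proof.* Consider the zero sections
$$A:=Z^{-m\sigma}\ \to\ B:=Z^{-(m-1)\sigma+\varepsilon}\ \to\ D:=Z^{-2q\sigma+8\varepsilon}.$$
In cohomology they are the multiplications by $\varepsilon\sigma$ and by $\varepsilon^7\sigma^5$, so both are zero. Let $F$ and $F'$ be the homotopy fibers of $A\to D$ and $B\to D$. We obtain exact sequences of $\mathcal A$-modules
$$0\to H^*(A)\to H^*(F)\to H^{*+1}(D)\to0,$$
$$0\to H^*(B)\to H^*(F')\to H^{*+1}(D)\to0.$$
The natural map $H^*(F')\to H^*(F)$ vanishes on $H^*(B)$ and covers the identity of $H^{*+1}(D)$. So the first sequence splits. Take an $\mathcal A$-linear retraction $H^*(F)\to H^*(A)$.

The map $A\to D$ also factors through $Z^{-2q\sigma}$. The homotopy fiber of $Z^{-2q\sigma}\to D$ is $S^{-2q\sigma}$. So there is a map $F\to S^{-2q\sigma}$ covering the zero section $A\to Z^{-2q\sigma}$. This zero section induces multiplication by $\sigma^6$. Define $f$ to be the composition
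$$H^*(S^{-2q\sigma})\to H^*(F)\to H^*(A).\qquad∎$$

*Proof of the Comparison Theorem 2.6.* By Lemma 2.1.c there are caps for $2q\sigma$ over $Z$ and for $2q\lambda$ over $G$. Denote their classes by $\kappa_Z$ and $\kappa_G$.

The line bundle $\pi^*\varepsilon$ is induced from $\mathbb RP^7$, so $8\pi^*\varepsilon$ is trivial. Since $\sigma=\lambda\otimes\varepsilon$ and 8 divides $2q$, we have $\pi^*(2q\sigma)\cong\pi^*(2q\lambda)$. So the two caps pull back to caps for the same bundle over $S$. By (C1) and (C2), there is $\alpha\in H^{2q-1}(S)$ such that
$$\pi^*\big(\kappa_Z(\theta)+\kappa_G(\theta)\big)U=\theta(\alpha U)\quad\text{for every }\theta\text{ of positive degree}.$$
Applying $f$ gives
$$\big(\sigma^6\kappa_Z(\theta)+\sigma^6\kappa_G(\theta)\big)U_{-m\sigma}=\theta f(\alpha U).$$
By (C3) and (C1), this means that $m\sigma$ has a cap whose classes are $\sigma^6\kappa_G(\theta)$. By (C3), the bundle $(m-1)\lambda$ has a cap whose classes are $\lambda^5\kappa_G(\theta)$.

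Put $\kappa_i=\kappa_G(\chi Sq^i)$. Using these two caps and Lemma 2.1.b, we obtain
$$\begin{aligned}
\beta_Z&=\langle\sigma^6(\kappa_4+d\kappa_2+\sigma d\kappa_1),[Z]\rangle\\
&=\langle\sigma\lambda^5(\kappa_4+d\kappa_2+\lambda d\kappa_1),[Z]\rangle\\
&=\langle\lambda^5(\kappa_4+d\kappa_2+\lambda d\kappa_1),[G]\rangle=\beta_G.\qquad∎
\end{aligned}$$

## 6. Proof of the Secondary Classes Lemma 2.7

*Proof of (a).* Represent $\mathcal P(\iota)$ by a $\mathbb Z_4$-cocycle $P$ on $K$. Adding a coboundary, we may assume that its reduction modulo 2 is a relative cocycle representing $u$. Then $P|_X=2a'$ for some $\mathbb Z_2$-cocycle $a'$ on $X$. So $\mathcal P(y)=j[a']$.

Extend $a'$ to a cochain on $K$. Then $P-2a'$ is a relative $\mathbb Z_4$-cochain lifting the representative of $u$, and its coboundary is $2\delta a'$. Hence $Sq^1u=\delta[a']$, that is, $a=[a']$.

Now apply the Bockstein of $0\to\mathbb Z_2\to\mathbb Z_8\to\mathbb Z_4\to0$ to the equality $j(a)=\mathcal P(y)$. We get $Sq^1a=ySq^1y+Sq^2Sq^1y=Sq^2Sq^1y$. ∎

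*Proof of (b).* Let $H$ be the Eilenberg–MacLane spectrum of $\mathbb Z_2$. Consider the cofiber sequence
$$Y\to\Sigma^2H\xrightarrow{Sq^2}\Sigma^4H.$$
The operation $\Phi$ is given by a class $\varphi\in H^6(Y)$ whose coboundary is $Sq^3$ of the fundamental class of $\Sigma^4H$.

The classes $\iota$ and $u$ give a stable map from the cofiber sequence $X_+\to K_+\to K/X$ to this one. Its first component is a lift $X_+\to Y$ of $y$. The pullback of $\varphi$ under this lift has coboundary $Sq^3u$, so it equals $c$. ∎

*Proof of (c).* Regard $K$ as the classifying space of the topological group $K(\mathbb Z_2,1)\simeq\mathbb RP^\infty$. The first stage of the bar filtration is $X=\Sigma\mathbb RP^\infty$. The second stage $X_2$ is obtained from $X$ by attaching a cone, and
$$X_2/X\simeq\Sigma^2(\mathbb RP^\infty\wedge\mathbb RP^\infty).$$
The coboundary of the pair $(X_2,X)$ is the reduced coproduct. It takes the generator $\Sigma t^7$ of $H^8(X)$ to
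$$\Sigma^2\sum_{i=1}^6t^i\otimes t^{7-i}\ne0.$$
So it is injective on $H^8(X)$.

Restrict the formula defining $\psi$ to $(X_2,X)$. The terms $\iota''u$ and $\iota'Sq^2u$ vanish, because classes of positive degree act trivially on the cohomology of a cone relative to its base. The term $Sq^4v$ vanishes, because $v$ restricts to the double suspension of a class of degree 3. Hence $\delta\psi=0$ in $H^9(X_2,X)$, and so $\psi=0$. ∎

## 7. Proof of the Independence Theorem 2.8

*Proof of the independence of the cap.* Any other cap has the form $(u+\delta x,\ v+\delta x')$, where $x\in H^3(X)$ and $x'\in H^4(X)$. On a model space this changes $a$, $c$ and $\psi$, respectively, by
$$Sq^1x,\qquad x^2\qquad\text{and}\qquad x'^2+t^3yx+ty\,Sq^2x.$$
These expressions are additive in $x$ and $x'$. All squares of classes in $H^4(X)$ vanish. The group $H^3(X)$ has basis $ty,t^3$.

For $x=ty$ all three changes are zero. For $x=t^3$ they are $t^4$, $t^6$ and $0$. So $\beta'(X)$ changes by $t^8+t^6y+t^6y=0$. ∎

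*Proof of the independence of the space.* Put $K'=K\times\mathbb RP^\infty$, and let $t$ generate $H^1(K')$. Let $W$ be the homotopy fiber of the map
$$(\iota^2,\ \iota'+t\iota):K'\to K(\mathbb Z_2,4)\times K(\mathbb Z_2,3).$$
Let $y$ be the restriction of $\iota$ to $W$. Then $y^2=0$ and $Sq^1y=ty$. Every model space has a map to $W$ respecting $t$ and $y$.

We calculate in $H^*(K',W)$, and $\delta$ now denotes the coboundary of this pair. Take $u\in H^4(K',W)$ and $z\in H^3(K',W)$ mapping to $\iota^2$ and $\iota'+t\iota$. Then $v:=tu+\iota z$ maps to $\iota\iota'$.

By exactness, the image in $H^*(K',W)$ of any cap for $(W,y)$ differs from $(u,v)$ by coboundaries of classes on $W$. So we can choose a cap whose image is $(u,v)$. Let $a,c,\psi$ be its classes.

In a product of two relative classes, either factor may be replaced by its absolute image. Hence
$$Sq^4(tu)=tu^2+t^2Sq^3u=t\iota^2u+t^2Sq^3u,$$
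$$Sq^4(\iota z)=\iota'z^2+\iota^2Sq^2z=\iota'z^2+u\,Sq^2z=\iota'z^2+(\iota''+t\iota^2+t^2\iota')u.$$
Substituting into the definition of $\psi$, we obtain
$$\delta\psi=t^2Sq^3u+\iota'b,\qquad\text{where}\quad b:=Sq^2u+z^2+t^2u.$$
The absolute image of $b$ is $\iota'^2+(\iota'+t\iota)^2+t^2\iota^2=0$. So $b=\delta x$ for some $x\in H^5(W)$. Since $Sq^1b=Sq^3u+t^2Sq^1u$, we have
$$\delta Sq^1(yx)=Sq^1(\iota b)=\iota'b+\iota Sq^3u+t^2\iota Sq^1u.$$
On the other hand,
$$\delta(t^2c+yc+t^2ya)=t^2Sq^3u+\iota Sq^3u+t^2\iota Sq^1u.$$
Adding the last three displayed formulas shows that the class
$$\psi+t^2c+yc+t^2ya+Sq^1(yx)\in H^8(W)$$
has zero coboundary. So it comes from $H^8(K')$. The image of $H^8(K')$ is spanned by $t^6y$ and $t^8$. Thus this class equals $\mu t^6y+\mu't^8$ for some fixed $\mu,\mu'\in\mathbb Z_2$.

Now pull back to a model space $X$. There $t^8=0$ and $Sq^1H^7(X)=0$. So $\beta'(X)=\mu$ for the pulled back cap, and hence for every cap. ∎

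## Appendix: Remarks and open problems

(1) The smallest $n$ for which $e_{TOP}(n)$ is not determined by the results above is 11. Does $\mathbb RP^{11}$ embed in $\mathbb R^{17}$? This case is also below the metastable range.

(2) Does $\mathbb RP^n$ embed in $\mathbb R^{2n-4}$ for $n=2^r+2^s+1$ and $r>s\ge3$? Our proof does not apply to these $n$. The class $w_4$ in (4) acquires the summand $\sigma^4+\varepsilon^4$, and the second relation of Lemma 2.3 fails.

(3) Main Theorem 1.3 does not decide whether $e_{DIFF}(15)$ is 23 or 24.
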